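\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\RR{{\mathbb R}}
\def\ep{\varepsilon}
\def\vphi{\varphi}

\title[Singular elliptic inequalities outside a compact set]{An elementary proof of the existence criterion for singular elliptic inequalities outside a compact set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Ghergu and Taliaferro that the inequality $-\Delta u\geq\vphi(\delta_K(x))f(u)$ has a $C^2$ positive solution in $\RR^N\setminus K$ $(N\geq3)$ if and only if $\int_0^\infty r\vphi(r)\,dr<\infty$. Here $\vphi$ and $f$ are positive and nonincreasing, $\delta_K$ is the distance to $K$, and $K$ consists of finitely many closed $C^2$ domains (at least one) and points. One minimization argument gives the necessity of the condition both at zero and at infinity, and an explicit formula gives its sufficiency. The proof uses only calculus and applies to Lipschitz domains as well.
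\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the question of when the inequality
\begin{equation}\label{phi}
-\Delta u\geq \vphi(\delta_K(x))f(u)\quad\mbox{ in }\Omega:=\RR^N\setminus K,\quad N\geq 3,
\end{equation}
admits a $C^2$ positive solution. The set $K=K_1\cup K_2$ is compact, $K_1$ is a finite union of pairwise disjoint closures of $C^2$ domains, and $K_2$ is a finite set disjoint from $K_1$. For $x\in\Omega$ we put $\delta_K(x)={\rm dist}(x,\partial K)={\rm dist}(x,K)$. The hypotheses on the right-hand side are:

\medskip

\noindent$(A1)\qquad$ $f:(0,\infty)\to(0,\infty)$ is decreasing and of class $C^1$;

\medskip

\noindent$(A2)\qquad$ $\vphi:(0,\infty)\to(0,\infty)$ is nonincreasing and of class $C^{0,\gamma}$, $0<\gamma<1$.

\medskip

Integral conditions on $r\vphi(r)$ appear in the work of Lair and Shaker \cite{lair} on singular equations in the whole space, and in \cite{dgr} for bounded domains and weights that depend on the distance to the boundary. Nonexistence theorems in exterior domains are derived from the maximum principle in \cite{ac,as}. In rough domains, supersolutions for data of power growth at the boundary are provided by the strong barriers of \cite{anc,hara}. For \eqref{phi} itself, Ghergu and Taliaferro found the following criterion.

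\begin{theorem}[{\cite[Theorem 1.1]{gt}}]\label{main}
Let $(A1)$ and $(A2)$ hold and let $K_1\neq\emptyset$. A $C^2$ positive solution of \eqref{phi} exists if and only if
\begin{equation}\label{opt}
\int_0^\infty r\vphi(r)\,dr<\infty.
\end{equation}
\end{theorem}

The only earlier proof we know is that of \cite{gt}. There, necessity takes two separate arguments, each based on Jensen's inequality: one averages over large spheres, and the other over the hypersurfaces parallel to $\partial K_1$. Sufficiency starts from the solution of a singular two-point boundary value problem. It continues with the first eigenfunction, Hopf's lemma and the sub and super-solution method, which solve singular Dirichlet problems in bounded domains, and ends by gluing to a supersolution at infinity.

Our purpose is to prove Theorem \ref{main} without any of these tools. If \eqref{opt} fails, we add two terms to a supposed solution so that the sum attains its minimum in $\Omega$, and then we find a point where the sum is smaller. If \eqref{opt} holds, a solution is given by formula \eqref{w} below. Its main term is the convolution of the characteristic function of $\Omega$ with an integrable kernel which is subharmonic off the origin. Since $\delta_K$ is never differentiated, the same proof gives:

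\begin{corollary}\label{cor}
Theorem \ref{main} remains true if the domains forming $K_1$ are only Lipschitz, $f$ is only positive and nonincreasing, and $\vphi$ is only positive, nonincreasing and continuous. Under \eqref{opt} the solution can be taken bounded.
\end{corollary}

Several ingredients are borrowed. The function $P$ in Lemma \ref{radial}, and the idea of summing its translates over $K_2$, come from \cite[Section 3.2]{gt}. Lemma \ref{descent} is the usual comparison with a paraboloid, familiar from the obstacle problem \cite{caf}; related estimates on balls appear in \cite{ac}. Comparison with $|x|^{2-N}$ is classical (see \cite{as}), and the penalized minimization is in the spirit of Ekeland's principle \cite{eke}. Integrals of radial kernels over a set serve as smooth substitutes for the distance function in, for instance, \cite{ejm}. We have not seen the kernel $Q$ of Lemma \ref{radial} or the penalty $\Psi$ of Proposition \ref{non} used for this problem. The further results of \cite{gt}, on minimal solutions and on the case $K_1=\emptyset$, are not treated here.

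Section 2 contains three elementary lemmas. Section 3 proves Theorem \ref{main} and Corollary \ref{cor} together, using only the weaker hypotheses of the corollary.

\section{Preliminary results}

We write $\delta=\delta_K$ and denote by $|A|$ the Lebesgue measure of a set $A$. The first lemma is the only tool needed for nonexistence.

\begin{lemma}\label{descent}
Let $v$ be of class $C^2$ near $\overline B_r(x)$ and let $c>0$. Suppose that $-\Delta v(y)>2Nc$ at every $y\in\overline B_r(x)$ for which $v(y)\leq v(x)$. Then $v(y)\leq v(x)-cr^2$ for some $y\in\partial B_r(x)$.
\end{lemma}

\begin{proof}
Let $y$ minimize $v+c|\cdot-x|^2$ over $\overline B_r(x)$. Then $v(y)+c|y-x|^2\leq v(x)$, so by hypothesis the minimized function has negative Laplacian at $y$. This is impossible at an interior minimum. Hence $|y-x|=r$.
\end{proof}

The other two lemmas are used for existence.

\begin{lemma}\label{geom}
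Let $K_1\neq\emptyset$. There are a finite set $F\subset K$ and $\kappa>0$ such that for each $x\in\Omega$, with $d=\delta(x)$,
\begin{equation}\label{alt}
F\cap\overline B_{2d}(x)\neq\emptyset\qquad\mbox{or}\qquad |K\cap\overline B_{2d}(x)|\geq\kappa(2d)^N.
\end{equation}
\end{lemma}

\begin{proof}
Locally, $K_1$ is the region above a Lipschitz graph. By compactness, there is $m>0$ such that each $y\in\partial K_1$ is the vertex of a closed truncated convex cone $C_y\subset K_1$ of volume $m$. Let $D={\rm diam}\,K$, fix $z\in K_1$, and take $F=K_2\cup\{z\}$.

Let $y\in\partial K$ satisfy $|x-y|=d$. If $y\in K_2$, the first alternative holds. It also holds if $d\geq D$, since then $|x-z|\leq d+D\leq 2d$. Otherwise $y\in\partial K_1$ and $d<D$. Shrinking $C_y$ towards $y$ by the factor $d/D$ gives a subset of $K\cap\overline B_d(y)\subset K\cap\overline B_{2d}(x)$ of volume $m(d/D)^N$. So the second alternative holds with $\kappa=m(2D)^{-N}$.
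\end{proof}

\begin{lemma}\label{radial}
Let $\psi:(0,\infty)\to(0,\infty)$ be continuous, with $J:=\int_0^\infty s\psi(s)\,ds<\infty$. For $x\in\RR^N\setminus\{0\}$ set
\[
P(x)=\int_{|x|}^\infty t^{1-N}\int_0^t s^{N-1}\psi(s)\,ds\,dt,\qquad
Q(x)=\int_{|x|}^\infty t^{1-N}\int_t^\infty \frac{\psi(s)}{s}\,ds\,dt.
\]
Then $P$ and $Q$ are positive $C^2$ functions, $P$ is bounded, $Q\in L^1(\RR^N)$, and
\begin{equation}\label{lap}
-\Delta P(x)=\psi(|x|),\qquad \Delta Q(x)=|x|^{-N}\psi(|x|)\quad\mbox{ in }\RR^N\setminus\{0\}.
\end{equation}
\end{lemma}

\begin{proof}
The inner integrals are at most $Jt^{N-2}$ and $Jt^{-2}$ respectively, so they are $C^1$ functions of $t>0$, and $Q$ is finite. Let $\sigma_N$ be the area of the unit sphere. Changing the order of integration gives
\[
P(x)\leq\int_0^\infty s^{N-1}\psi(s)\int_s^\infty t^{1-N}\,dt\,ds=\frac{J}{N-2}
\]
and
\[
\int_{\RR^N}Q(x)\,dx=\frac{\sigma_N}{N}\int_0^\infty t\int_t^\infty\frac{\psi(s)}{s}\,ds\,dt=\frac{\sigma_NJ}{2N}.
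\]
Finally, \eqref{lap} follows by applying the radial Laplacian $r^{1-N}\partial_r(r^{N-1}\partial_r)$.
\end{proof}

\section{Proof of Theorem \ref{main}}

\subsection{Necessity}

Since $K_1\neq\emptyset$, the set $K$ has an interior point. No other property of the compact set $K$ is needed in this direction.

\begin{prop}\label{non}
Let $K\subset\RR^N$ $(N\geq3)$ be any compact set with nonempty interior, and let $\vphi,f:(0,\infty)\to(0,\infty)$ be nonincreasing. If \eqref{opt} fails, then \eqref{phi} has no $C^2$ positive solution.
\end{prop}

\begin{proof}
Suppose that $u$ is such a solution. We may assume that $0$ is an interior point of $K$. Fix $R$ with $K\subset B_R(0)$ and a point $x_0$ with $|x_0|=2R$, and define
\[
h(x)=\lambda\big(|x|^{2-N}-|x_0|^{2-N}\big),\qquad
\Psi(t)=\Big|\int_{\delta(x_0)}^t r\vphi(3r)\,dr\Big|\quad(t>0).
\]
For every $\lambda\in\RR$ the function $h$ is bounded and harmonic in $\Omega$. As \eqref{opt} fails, at least one of the following cases occurs, and we choose $\lambda$ accordingly.
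\begin{enumerate}
\item[(a)] $\Psi(t)\to\infty$ as $t\to\infty$. Take $\lambda>0$ so large that $h(x)>u(x_0)$ for $0<|x|\leq R$.
\item[(b)] $\Psi(t)\to\infty$ as $t\to0$. Take $\lambda<0$ with $|\lambda|$ so large that $h(x)>u(x_0)$ for $|x|\geq 3R$.
\end{enumerate}
Now set
\[
v=u+h,\qquad M=u(x_0)+\sup_\Omega|h|,\qquad \ep=\frac{f(M)}{9N},\qquad E=v+\ep\Psi(\delta).
\]

\smallskip

\noindent{\it Step 1:} $E$ attains its minimum in $\Omega$.

We have $E(x_0)=u(x_0)$. On the set $S=\{x\in\Omega:E(x)\leq u(x_0)\}$ the positivity of $u$ gives
\[
h<u(x_0)\qquad\mbox{and}\qquad \ep\Psi(\delta)\leq M.
\]
In case (a) the first inequality forces $|x|>R$ and the second bounds $\delta$ from above. In case (b) the first forces $|x|<3R$ and the second bounds $\delta$ away from zero. In both cases $S$ is bounded and at a positive distance from $K$. Since $E$ is continuous, $S$ is compact, and $E$ attains its minimum over $\Omega$ at some $x_1\in S$.

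\smallskip

\noindent{\it Step 2:} There is $y\in\Omega$ with $E(y)<E(x_1)$.

Put $d=\delta(x_1)$ and $b=\vphi(3d/2)$. The ball $\overline B_{d/2}(x_1)$ lies in $\Omega$, and $d/2\leq\delta\leq 3d/2$ on it. If $y$ is a point of this ball with $v(y)\leq v(x_1)$, then $v(y)\leq E(x_1)\leq u(x_0)$, so $u(y)\leq M$. By \eqref{phi} and the monotonicity of $\vphi$ and $f$, at such a point
\[
-\Delta v(y)=-\Delta u(y)\geq bf(M)=9N\ep b.
\]
Lemma \ref{descent}, with $r=d/2$ and $c=4\ep b$, therefore yields $y\in\partial B_{d/2}(x_1)$ such that
\[
v(y)\leq v(x_1)-\ep bd^2.
\]
On the other hand, $t\vphi(3t)\leq 3bd/2$ for $d/2\leq t\leq 3d/2$, and $|\delta(y)-d|\leq d/2$. Hence
\[
\Psi(\delta(y))\leq\Psi(d)+\tfrac34 bd^2.
\]
Together these give $E(y)\leq E(x_1)-\frac14\ep bd^2$, which contradicts the choice of $x_1$.
\end{proof}

\subsection{Sufficiency}

Assume \eqref{opt}. Take $F$ and $\kappa$ from Lemma \ref{geom}, and $P$ and $Q$ from Lemma \ref{radial} with $\psi(r)=\vphi(r/2)$. Define
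\begin{equation}\label{w}
w(x)=\sum_{a\in F}P(x-a)+\frac1\kappa\int_{\Omega}Q(x-y)\,dy,\qquad x\in\Omega.
\end{equation}
By Lemma \ref{radial}, $w$ is positive and bounded. Moreover,
\[
\int_\Omega Q(x-y)\,dy=\|Q\|_{L^1(\RR^N)}-\int_KQ(x-y)\,dy.
\]
Since $K$ is compact and $x\notin K$, the last integral may be differentiated twice under the integral sign. Thus $w\in C^2(\Omega)$ and, by \eqref{lap},
\begin{equation}\label{lapw}
-\Delta w(x)=\sum_{a\in F}\psi(|x-a|)+\frac1\kappa\int_K\frac{\psi(|x-y|)}{|x-y|^N}\,dy.
\end{equation}

Fix $x\in\Omega$ and let $d=\delta(x)$. For $0<r\leq 2d$ we have $\psi(r)\geq\vphi(d)$. If the first alternative in \eqref{alt} holds, the sum in \eqref{lapw} is at least $\vphi(d)$. If the second holds, the last term in \eqref{lapw} is at least
\[
\frac{\vphi(d)}{\kappa(2d)^N}\,|K\cap\overline B_{2d}(x)|\geq\vphi(d).
\]
All terms in \eqref{lapw} are nonnegative, so $-\Delta w\geq\vphi(\delta)$ in $\Omega$. The function $u=1+f(1)w$ is then bounded, of class $C^2$ and larger than $1$, and
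\[
-\Delta u\geq f(1)\vphi(\delta)\geq\vphi(\delta)f(u)\quad\mbox{ in }\Omega.
\]
Together with Proposition \ref{non}, this proves Theorem \ref{main} and Corollary \ref{cor}. \qed

\begin{remark}
The interior point in Proposition \ref{non} serves to make $h$ bounded, and this hypothesis cannot simply be omitted. For $K=\{0\}$, $\vphi(r)=r^{-3}$ and $f(u)=1/u$, condition \eqref{opt} fails, yet $u=2|x|^{-1/2}$ solves \eqref{phi}, because $-\Delta u=(N-\frac52)|x|^{-5/2}\geq\frac12|x|^{-5/2}$. The criterion for finite sets $K$ is given in \cite[Theorem 1.4]{gt}.
\end{remark}

\end{document}
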